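\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{sat}{Theorem}[section]
\newtheorem{lem}[sat]{Lemma}
\newtheorem{kor}[sat]{Corollary}
\newtheorem{prop}[sat]{Proposition}
\newtheorem*{sat*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newcommand{\theoremname}{}
\newtheorem*{namedtheorem}{\theoremname}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{remark}
\newtheorem*{bem}{Remark}
\numberwithin{equation}{section}

\newcommand{\BN}{\mathbb N}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CE}{\mathcal E}
\newcommand{\CK}{\mathcal K}
\newcommand{\CS}{\mathcal S}
\newcommand{\mv}[1]{\mathsf{#1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[]{Growth and spectral gap for balls in infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
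Benjamini conjectured that the balls of an infinite connected graph of bounded degree are never uniform expanders. We prove this when the volume growth is exponential up to a factor $r^{o(1)}$. We then construct an infinite graph of bounded degree in which, for every $\epsilon>0$, the balls of all centers and all radii become uniform expanders once a fraction at most $\epsilon$ of their vertices is removed. The conjecture therefore fails for cuts into two macroscopic pieces. Purely exponential growth rules out such graphs, and no weaker bound on the growth does.
\end{abstract}
\maketitle

\section{}

This paper is about the spectral gaps $\lambda_1(B)$ of the balls $B=B(x,r)$ of an infinite connected graph $X$ of bounded degree. Balls have radius at least $1$ and are regarded as induced subgraphs. If $X$ is planar, the diameter bound of Louder and Souto \cite{LS} gives $\lambda_1(B(x,r))\le C(\log r/r)^2$ for $r\ge2$. For general finite graphs a large diameter does not force a small gap, because of expanders. Benjamini conjectured that it does once all balls are taken into account (see \cite{Benjamini,BK,FvL}).

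\begin{conj*}[Benjamini]
For every infinite connected graph of bounded degree, the infimum of $\lambda_1(B)$ over all balls $B$ is zero.
\end{conj*}

The conjecture holds for graphs with property A \cite{BNSWW}, and Fr\k{a}czyk and van Limbeek \cite{FvL} proved its analogue for heat kernels in place of balls. In the other direction, Benjamini and Kozma \cite{BK} found a graph in which the balls around one fixed vertex are expanders.

We relate the problem to the fine behavior of volume growth. The function $V(r)=\max_x\vol B(x,r)$ is submultiplicative, so $\gamma=\lim V(r)^{1/r}$ exists and $V(r)\ge\gamma^r$. Set
$$\phi_X(r)=\max_{s\le r}\frac{V(s)}{\gamma^s}.$$
We say that $X$ has {\em purely exponential growth} if $\phi_X$ is bounded. We begin with an upper bound.

\begin{sat}\label{sat1}
Let $X$ be an infinite connected graph of bounded degree.
\begin{enumerate}
\item There is $C$ such that for every $r\ge2$ some ball $B$ of radius at most $r$ satisfies
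$$\lambda_1(B)\le C\left(\frac{\log(2\phi_X(r))}{\log r}\right)^2.$$
\item If $\phi_X$ is bounded, there is $\epsilon>0$ such that for every $\delta>0$ some ball $B$ has $\lambda_1(Y)\le\delta$ for all connected subgraphs $Y\subset B$ with $\vol Y\ge(1-\epsilon)\vol B$.
\end{enumerate}
\end{sat}

Thus the conjecture holds whenever $\phi_X(r)=r^{o(1)}$. Part (2) says that under purely exponential growth the gap is destroyed by a macroscopic bottleneck, just as in trees and lattices. One might expect such a bottleneck in every graph. Our main result is that it can be absent as soon as $\phi_X$ is allowed to be unbounded.

\begin{sat}\label{sat2}
Let $\omega:\BN\to[1,\infty)$ tend to infinity. There is an infinite connected graph $X$ of bounded degree, with $\phi_X\precapprox\omega$, which has the following property. For every $\epsilon>0$ there is $c>0$ such that every ball $B\subset X$ contains a connected induced subgraph $Y$ with
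$$\vol Y\ge(1-\epsilon)\vol B\qquad\text{and}\qquad\lambda_1(Y)\ge c.$$
\end{sat}

Taking $\epsilon$ small compared to $\alpha$ and using the easy half of Cheeger's inequality, we get:

\begin{kor}\label{kor}
There is an infinite connected graph $X$ of bounded degree such that for every $\alpha>0$ there is $c>0$ with the following property. If $B$ is any ball of $X$ and $S\subset B$ satisfies $\alpha\vol B\le|S|\le\frac12\vol B$, then at least $c\vol B$ edges join $S$ to $B\setminus S$. In particular, every balanced separator of every ball has linear size.\qed
\end{kor}

In the terminology of \cite{LNSZ,KLVZ}, the balls of $X$ form a family of {\em asymptotic expanders}.

\begin{bem}
The constant $c$ depends on $\epsilon$, so Theorem \ref{sat2} does not disprove Benjamini's conjecture as stated. We leave it open for graphs with $\phi_X(r)\succapprox r^\eta$ for some $\eta>0$. Corollary \ref{kor} shows that a proof would have to find its non-expanding sets among those which fill a vanishing proportion of the ball.
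\end{bem}

Here is the idea behind Theorem \ref{sat2}. Think of a vertex of a tree as a string, to which each step appends a symbol. To make the descendants of a vertex into an expander, one has to stir exactly the symbols appended since that vertex. We therefore allow a path to place {\em marks} on the string, and add edges which stir everything after the last mark. The difficulty is to arrange, for all centers at once, that a typical vertex of a large ball has a mark placed near the center and then no other until close to the end. For this, a mark pays about $\log\ell$ units of length during its first $\ell$ steps, and in return it may overwrite the $\log\ell$ symbols preceding it. If the mark was placed at the center, those symbols were fixed, and the trade increases the number of vertices reached. If it was placed much later, they were arbitrary already, and the payment is lost. The resulting polynomial weights concentrate on a single long-lived mark, as in the one-big-jump principle for heavy-tailed sums. Edges available at the center are inherited at all later times, and the degree is kept bounded by the device used in the replacement product \cite{RVW}.
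\smallskip

\noindent{\bf Notation:} $\vol$ is the number of vertices and $\dist$ is the graph distance. We write $f\precapprox f'$ or $f'\succapprox f$ if $f\le Cf'$ with $C$ depending only on the graph $X$, and $f\approx f'$ if $f\precapprox f'\precapprox f$.

\section{}

We collect the facts about spectral gaps that we need; \cite{HLW} is a general reference.

\subsection{}
For a function $\psi$ on the vertices of a finite connected graph $Y$, let $\CE_Y(\psi)$ be the sum over all edges $xy$ of $(\psi(x)-\psi(y))^2$. The first non-zero eigenvalue $\lambda_1(Y)$ of the combinatorial Laplacian is the largest number such that
$$\lambda_1(Y)\min_{a\in\mathbb R}\sum_y(\psi(y)-a)^2\le\CE_Y(\psi)$$
for all $\psi$. It is at most twice the maximal degree. By Cauchy--Schwarz, if $\psi\ne0$ is supported on at most half of the vertices, then
\begin{equation}\label{eq-test}
\lambda_1(Y)\le\frac{2\,\CE_Y(\psi)}{\sum_y\psi(y)^2}.
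\end{equation}
The following comparison is standard.

\begin{lem}\label{compare}
Let $Y$ and $\Gamma$ be finite connected graphs of degree at most $d$, where the vertex set $K$ of $\Gamma$ is contained in that of $Y$. Suppose that, for the distance of $Y$, every vertex is within $D$ of $K$ and neighbors in $\Gamma$ are within $D$ of each other. Then $\lambda_1(Y)\ge c\,\lambda_1(\Gamma)$, where $c>0$ depends only on $d$ and $D$.
\end{lem}
\begin{proof}
Let $\pi:Y\to K$ be a closest point projection. Each edge of $Y$ lies on boundedly many paths of length at most $D$, so both $\CE_\Gamma(\psi)$ and $\sum_y(\psi(y)-\psi(\pi y))^2$ are at most $C\,\CE_Y(\psi)$. The fibers of $\pi$ have bounded size. If $a$ is the mean of $\psi$ on $K$, it follows that $\sum_y(\psi(y)-a)^2\le C'(1+\lambda_1(\Gamma)^{-1})\CE_Y(\psi)$.
\end{proof}

\subsection{}
The eight {\em Margulis maps} of $(\BZ/N\BZ)^2$ send $(\xi,\eta)$ to
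$$(\xi\pm2\eta,\eta),\quad(\xi\pm(2\eta+1),\eta),\quad(\xi,\eta\pm2\xi),\quad(\xi,\eta\pm(2\xi+1)).$$
They define an $8$-regular multigraph on $(\BZ/N\BZ)^2$, the {\em Margulis graph}.

\begin{sat*}[Margulis, Gabber--Galil; see {\cite[Section 8]{HLW}}]
For every $N\ge2$ the Margulis graph is connected and has spectral gap at least $8-5\sqrt2$.
\end{sat*}

The same bound then holds for the Cartesian product of two Margulis graphs.

Let $w=(w_i)_{i\le n}$ be a sequence of symbols in $\{0,\dots,M-1\}^2$ and let $p<n$. We read $w_{p+1},\dots,w_n$ as the base $M$ digits of an element of $(\BZ/M^{n-p}\BZ)^2$, least significant first. To {\em stir $w$ above $p$} is to apply a Margulis map to this element and leave the other symbols alone. We will use two properties of stirring:
\begin{enumerate}
\item[(S1)] The new symbols at positions $\le i$ depend only on $p$, on the map, and on the old symbols at positions $\le i$. They do not depend on $n$.
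\item[(S2)] If $I\subset(p,n]$ is an interval, the new symbols on $I$ are determined by the map, the old symbols on $I$, and a carry in $\{-2,\dots,2\}$.
\end{enumerate}

\section{}

This section contains the proof of Theorem \ref{sat1}. Let $X$ be infinite and connected, of degree at most $d$. We use the fact that an increasing family of balls can change only a bounded number of times near a given vertex.

\begin{lem}\label{nested}
Let $r,k,\rho$ be positive integers and $\Phi\ge\phi_X(r)$. Suppose that $\gamma^k\ge8\Phi^2$ and $2kd^{\rho+1}\le r$. Then there are a ball $B$ of radius at most $r$ and sets $A\subset A'\subset B$ such that $A'$ contains every vertex of $B$ within distance $\rho$ of $A$, and
$$|A'|\le2\Phi^3|A|,\qquad|A'|\le\tfrac14\vol B,\qquad\vol B\le2\Phi^3\gamma^k|A|.$$
\end{lem}
\begin{proof}
Choose $x$ with $\vol B(x,r)\ge\gamma^r$. For each $y\in B(x,r)$ choose a sequence $y=y_0,y_1,\dots,y_r=x$ in which consecutive vertices are equal or adjacent. The sets $B(y_s,s)$ contain $y$ and increase with $s$. Their intersection with $B(y,\rho)$ therefore changes at most $d^{\rho+1}$ times. There are $2d^{\rho+1}$ consecutive intervals of length $k$ in $[0,r]$, so for one of them, say $[s,s+k]$, at least half of the vertices $y$ satisfy
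\begin{equation}\label{eq-stable}
B(y_s,s)\cap B(y,\rho)=B(y_{s+k},s+k)\cap B(y,\rho).
\end{equation}
The vertex $y_{s+k}\in B(x,r-s-k)$ takes at most $\Phi\gamma^{r-s-k}$ values. Hence at least $\gamma^{s+k}/(2\Phi)$ vertices $y$ satisfy \eqref{eq-stable} with the same $y_{s+k}=z$, and they all lie in $B=B(z,s+k)$. For these, $y_s\in B(z,k)$ takes at most $\Phi\gamma^k$ values, so a set $A$ of at least $\gamma^s/(2\Phi^2)$ of them have the same $y_s=z'$. Set $A'=B(z',s)$. The first claim is \eqref{eq-stable}. The inequalities follow from $|A'|\le\Phi\gamma^s$ and $\gamma^{s+k}/(2\Phi)\le\vol B\le\Phi\gamma^{s+k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sat1}]
(1) Since $\lambda_1\le2d$, we may assume that $r$ is large and that $\Phi=\phi_X(r)\le r$. Then $\gamma>1$, because $V(r)>r$. Lemma \ref{nested} applies with $k\precapprox\log r$ and $\rho\succapprox\log r$. Put $N=\lceil\log_2(2\Phi^3)\rceil$ and $w=\lfloor\rho/N\rfloor$. If $w=0$, the trivial bound again suffices.

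Otherwise we choose a cutoff by pigeonholing, as in \cite[Section 3]{LS}. Let $A_i$ be the set of vertices of $B$ within distance $iw$ of $A$. As $|A_N|\le2^N|A_0|$, there is $i<N$ with $|A_{i+1}|\le2|A_i|$. Let $\psi$ be the function $i+1-\dist(\cdot,A)/w$, truncated to $[0,1]$. It equals $1$ on $A_i$ and is supported in $A_{i+1}\subset A'$. Now \eqref{eq-test} gives $\lambda_1(B)\le4d/w^2$, which is the required bound.

(2) Again $\gamma>1$. We may take $\Phi$ and $k$ fixed and $\rho$ as large as we wish. Put $\epsilon=(4\Phi^3\gamma^k)^{-1}$ and $\psi=\max\{0,1-\dist(\cdot,A)/\rho\}$. If $\vol Y\ge(1-\epsilon)\vol B$, then $\psi=1$ on at least $\epsilon\vol B$ vertices of $Y$, and $\psi$ vanishes on at least half of $Y$. By \eqref{eq-test} we have $\lambda_1(Y)\le2d/(\epsilon\rho^2)$.
\end{proof}

\section{}

Theorem \ref{sat2} is a consequence of the following statement, to be proved in section \ref{sec-count}.

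\begin{prop}\label{main}
Let $\omega:\BN\to[1,\infty)$ tend to infinity. There are an infinite connected graph $X$ of bounded degree, a number $b>1$ and a non-decreasing function $g\ge0$ with $g(r)=O(\log r)$ and $b^{g(r)}\le\omega(r)$, such that:
\begin{enumerate}
\item $\vol B(o,r)\approx b^{r+g(r)}$ for all $o$ and $r$.
\item For every $\epsilon>0$ there is $D$ with the following property. Every ball $B$ of radius at least $D$ contains a set $K$, identified with the vertex set of a product $\Gamma$ of two Margulis graphs, such that neighbors in $\Gamma$ are within $D$ of each other and all but at most $\epsilon\vol B$ vertices of $B$ are within $D$ of $K$. Both distances are measured in the graph $B$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{sat2}]
By (1) we have $\gamma=b$ and $\phi_X(r)\approx b^{g(r)}\le\omega(r)$. Fix $\epsilon$ and take $D$ as in (2). If $B$ has radius less than $D$, it is a connected graph of bounded size and we take $Y=B$. Otherwise let $Y$ be the subgraph induced on the $D$-neighborhood of $K$ in $B$. Then $\vol Y\ge(1-\epsilon)\vol B$, and $\lambda_1(Y)$ is bounded from below by Lemma \ref{compare}.
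\end{proof}

\section{}

We now construct the graph $X$.

\subsection{}
Let $b=48$. Let $L\ge10$ be an even integer, to be fixed in section \ref{sec-count}, and let $\CS$ be an infinite set of non-negative integers. Put $\kappa_e=1$ for $e\in\CS$ and $\kappa_e=2$ otherwise. For an integer $\ell\ge0$ define
$$m(\ell)=|\{e\ge0:2^e\le\ell\}|,\qquad\kappa(\ell)=\sum_{2^e\le\ell}\kappa_e,\qquad g(\ell)=2m(\ell)-\kappa(\ell).$$
So $g(\ell)$ counts the $e\in\CS$ with $2^e\le\ell$. The functions $m$ and $g$ are non-decreasing, $1$-Lipschitz and unbounded, and $g(2\ell)\le g(\ell)+1$. We take $\CS$ so sparse that $b^{g(r)}\le\omega(r)$ for all $r$.

A {\em tape} of time $n\in\BZ$ is a pair of sequences $u=(u_i)_{i\le n}$ and $v=(v_i)_{i\le n}$ with finitely many non-zero terms, where
$$u_i\in\{0,\dots,b^{(L-2)/2}-1\}^2,\qquad v_i\in\{0,\dots,b-1\}^2.$$
There are thus $b^{L-2}$ choices for $u_i$ and $b^2$ choices for $v_i$.

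We fix a cyclic order on a set of $23$ {\em names}. These are $\mv{wait}$, $\mv{mark}$, $\mv{back}$, $\mv{left}$, $\mv{right}$, $\mv{reset}$, $\mv{pass}$, and two names $\mu^u,\mu^v$ for each Margulis map $\mu$.

A {\em type} $\tau$ consists of a time $n\in\BZ$ and a finite set of integers less than $n$, called {\em marks}, each labeled by a name. The {\em lifetime} $\ell$ of a mark $q$ is its distance to the next mark, or to $n$ if it is the last one. The {\em floor} of $q$ is $q-m(\ell)$. For $t\le n$, the {\em truncation} $\tau|t$ is the type of time $t$ which has the marks of $\tau$ less than $t$, with their labels. If the last mark of $\tau$ is $q$ and has label $\nu$, we write $\tau=[\sigma,\nu,n]$, where $\sigma=\tau|q$.

\subsection{}
Each name determines a partially defined {\em move} on types. Three moves are {\em vertical}:
\begin{itemize}
\item $\mv{wait}$ increases the time by $1$.
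\item $\mv{mark}$ sends a type $\sigma$ of time $n$ to $[\sigma,\mv{wait},n+1]$.
\item $\mv{back}$ undoes either of these. It is defined unless there is a mark of lifetime $1$ which is last and has a label other than $\mv{wait}$.
\end{itemize}
The remaining moves are {\em horizontal}. They apply to a type $\tau=[\sigma,\nu,n]$ and preserve its time. Each comes with an {\em operation} on tapes of time at least $n$. Let $q$ be the last mark of $\tau$ and $f$ its floor.
\begin{itemize}
\item $\mv{left}$ and $\mv{right}$ replace $\nu$ by the previous and the next name. The operation is the identity.
\item $\mu^u$, $\mu^v$ and $\mv{reset}$ fix $\tau$. Their operations are, respectively, to stir $u$ above $q$ by $\mu$, to stir $v$ above $f$ by $\mu$, and to replace $v_{f+1}$ by an arbitrary symbol.
\item $\mv{pass}$ is defined if the move $\nu$ is defined at $\sigma$ and leads to a type $\sigma'$ of time less than $n$. It leads to $[\sigma',\nu',n]$, where $\nu'$ names the reverse move from $\sigma'$ to $\sigma$. Its operation is that of $\nu$ at $\sigma$ if $\nu$ is horizontal, and the identity if $\nu$ is vertical.
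\end{itemize}
The reverse of $\mv{pass}$ is $\mv{pass}$, and the other moves have the evident reverses. The definition is by induction on the number of marks. The same induction shows that the reverse of a horizontal move has the inverse operation.

A {\em node} is a type together with a tape of the same time. We join nodes by edges of integer lengths, as follows.
\begin{itemize}
\item A horizontal move, with its operation applied to the tape, gives an edge of length $2L$. Loops are discarded.
\item A move $\mv{wait}$ or $\mv{mark}$, with arbitrary symbols appended to $u$ and $v$, gives an edge of length $L$, with one exception. Suppose that the last mark $q$ of the new type has lifetime $2^e$ for some $e\ge0$. Then the length is $L+\kappa_e$, and $v_{q-e}$ may be changed arbitrarily as well. Note that $q-e$ is the position just above the new floor of $q$.
\end{itemize}
The graph $X$ is obtained by subdividing these edges into unit edges. It has bounded degree. Using $\mv{right}$ and $\mv{back}$ we can truncate any node by one unit of time, without changing the remaining symbols, along a path of bounded length. Truncating far enough leads to a node with no marks and zero tape, so $X$ is connected.

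\subsection{}
Call a horizontal move {\em basic} unless it is $\mv{pass}$ and the label of the last mark is horizontal. Unwinding the definition of $\mv{pass}$, every horizontal move at $\tau$ comes from a basic move at $\tau|(q+\ell)$, where $q$ is a mark of $\tau$ and $\ell$ is its lifetime. We call $q$ the {\em active mark}.

\begin{lem}\label{moves}
Consider a horizontal move from $\tau$ to $\tau'$ with active mark $q$, and let $t$ be at most the time of $\tau$.
\begin{enumerate}
\item The set of marks is unchanged, or $q$ is replaced by $q\pm1$, or $q+1$ is added, or $q-1$ is a mark and $q$ is removed.
\item If $q\ge t+1$, then $\tau'|t=\tau|t$. If $q\in\{t-1,t\}$, these two types differ at most at the positions $t-2$ and $t-1$.
\item If $q\le t-2$, a horizontal move with active mark $q$ leads from $\tau|t$ to $\tau'|t$. It has the same operation, except that the floor of $q$ is now computed in $\tau|t$.
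\end{enumerate}
\end{lem}
\begin{proof}
The set of marks changes only if the basic move is $\mv{pass}$ with label $\mv{wait}$, $\mv{mark}$ or $\mv{back}$, and this gives the cases in (1). Apart from the marks involved there, only the labels of $q$ and of the next mark can change, which gives (2). In (3), use the basic move if $q$ is the last mark of $\tau|t$; it is defined because $q+1<t$. Otherwise use $\mv{pass}$.
\end{proof}

For $t\in\BZ\cup\{-\infty\}$, let $\Psi_t(\tau)$ be the sum of $\kappa_e$ over all marks $q$ of $\tau$ and all $e\ge0$ with $t-q<2^e\le\ell$, where $\ell$ is the lifetime of $q$. In each case of Lemma \ref{moves} (1), at most three terms of this sum appear or disappear. So for a horizontal move we have
\begin{equation}\label{eq-psi}
|\Psi_t(\tau')-\Psi_t(\tau)|\le6.
\end{equation}

\subsection{}
Let $y$ be a node of type $\sigma$ and time $q$, and let $\ell\ge1$. The {\em core} $K(y,\ell)$ is the set of nodes of type $[\sigma,\mv{wait},q+\ell]$ whose tape agrees with that of $y$ in $u$ at the positions $\le q$, and in $v$ at the positions $\le q-m(\ell)$. The moves $\mu^u,\mu^v$ make it a product of two Margulis graphs. Moreover
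\begin{equation}\label{eq-core}
|K(y,\ell)|=b^{L\ell+2m(\ell)},\qquad\dist(y,z)=L\ell+\kappa(\ell)\quad\text{for all }z\in K(y,\ell).
\end{equation}
Indeed, one $\mv{mark}$ and $\ell-1$ moves $\mv{wait}$ give a path of this length to any $z\in K(y,\ell)$. No path is shorter, because by \eqref{eq-psi} the quantity $Ln+\Psi_{-\infty}(\tau)$ changes along each edge by at most its length.

Let $\CK(y)$ be the union of $\{y\}$ and all the cores $K(y,\ell)$. The next two lemmas show that this set hardly depends on $y$.

\begin{lem}\label{repair}
For every $j$ there is $D$ with the following property. Let $y$ be a node of type $\sigma$ and time $q$, and let $z$ be a node of type $[\sigma,\nu,q+\ell]$. If their tapes agree in $u$ at the positions $\le q-j$ and in $v$ at the positions $\le q-m(\ell)-j$, then $\dist(z,K(y,\ell))\le D$.
\end{lem}
\begin{proof}
Put $f=q-m(\ell)$. Boundedly many moves $\mv{right}$ and $\mv{back}$ lead from $\sigma$ to $\sigma|(q-j)$. Starting at $z$, we imitate each of them by turning the last label to its name and applying $\mv{pass}$. The tape does not change. At the end the last mark is $q-j$, and its floor $f'$ lies in $[f-2j,f-j]$.

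Margulis graphs are connected. By (S1), boundedly many moves $\mu^u,\mu^v$ therefore make $u$ agree with $y$ on $(q-j,q]$ and $v$ agree with $y$ on $(f',f]$. Now reverse the moves of the first paragraph and turn the last label to $\mv{wait}$. The result lies in $K(y,\ell)$.
\end{proof}

\begin{lem}\label{fellow}
For nodes $y,y'$, the Hausdorff distance between $\CK(y)$ and $\CK(y')$ is $\precapprox\dist(y,y')$.
\end{lem}
\begin{proof}
We may assume that a single move $\nu$ leads from $y'$ to $y$. If it is vertical, we may also assume that the two tapes agree at all common positions, since the one symbol which may differ can be changed by a $\mv{reset}$ at the later node.

Let $z'\in K(y',\ell)$. If $\ell=1$, then $z'$ is close to $y$. If $\ell\ge2$, turn the last label of $z'$ to $\nu$ and apply $\mv{pass}$. If this involves the choice of a symbol, choose the one used between $y'$ and $y$. By (S1), the resulting node $z$ satisfies the hypothesis of Lemma \ref{repair} for $y$, with $j=2$.
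\end{proof}

\section{}\label{sec-count}

It remains to show that most geodesics issuing from a node $x$ stay close to $\CK(x)$. Throughout this section $x$ is a node of time $n_0$, and no constant depends on $x$. By a path we mean a sequence of nodes joined by moves. A step is {\em exceptional} if it is horizontal or $\mv{back}$.

\subsection{}
Along a path with at most $k$ exceptional steps the time never drops by more than $k$, and old marks hardly move:

\begin{lem}\label{marks}
Let $z$ precede $z'$ on a path with at most $k$ exceptional steps, and let $n'$ be the time of $z$. Every mark less than $n'-2k$ of one of these two nodes is within $k$ of a mark of the other.
\end{lem}
\begin{proof}
Follow the mark along the path, forwards or backwards. By Lemma \ref{moves} (1), there is a mark within distance $1$ of it on the other side of each horizontal step, so the mark we follow stays below $n'-k$. The vertical steps after $z$ create or remove marks only at positions $\ge n'-k$.
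\end{proof}

Let $T\ge1$ be an integer. A path from $x$ is {\em $T$-tame} if it has at most $T$ exceptional steps, and each of its nodes of time $n'>n_0+T$ has a mark in $[n_0-T,n_0+T]$ and no mark in $(n_0+T,n'-T)$. Initial segments of $T$-tame paths are $T$-tame.

\begin{lem}\label{tame}
For every $T$ there is $D$ such that all $T$-tame paths from $x$ stay within distance $D$ of $\CK(x)$.
\end{lem}
\begin{proof}
It suffices to treat the endpoint $z$, say of time $n$. In this proof, ``bounded'' allows dependence on $T$. If $n\le n_0+6T$, the path has at most $8T$ steps and $z$ is at bounded distance from $x$.

Otherwise, consider the part of the path which starts at its first node $z_0$ of time $n_0+6T$. On this part the time stays in $[n_0+5T,n+T]$. Put
$$t=n_0+3T,\qquad h=n_0-T-m(n-n_0+2T).$$
By tameness, every mark is either $\le t-2$ or $\ge t+1$, and the last mark below $t$ is at least $n_0-T$. That mark and all later ones have floor at least $h$.

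Say that a node $y$ of time $t$ {\em shadows} a node of type $\tau$ if $y$ has type $\tau|t$ and the two tapes agree in $u$ at the positions $\le t$ and in $v$ at the positions $\le h$. The truncation of $z_0$ shadows $z_0$ and is at bounded distance from $x$. We follow the path and keep a shadow. After a vertical step, or a horizontal step with active mark $\ge t+1$, the old shadow is still a shadow. After a horizontal step with active mark $\le t-2$, we apply to the shadow the move of Lemma \ref{moves} (3). Either the two operations are the same, or both change only symbols of $v$ above $h$. By (S1) the result is a shadow in both cases. Since there are at most $T$ horizontal steps, $z$ has a shadow $y$ at bounded distance from $x$.

Truncate $z$ to time $n-T$, obtaining $z'$. Its last mark $q$ lies in $[n_0-T,n_0+T]$ and has floor at most $h+6T$. Truncate $y$ to time $q$, obtaining $y'$. By Lemma \ref{repair} with $j=6T$, the node $z'$ is at bounded distance from $\CK(y')$. Lemma \ref{fellow} finishes the proof.
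\end{proof}

\subsection{}
Next we count the endpoints of paths from $x$ with exactly $k$ exceptional steps. Put $t=n_0-k$, so that the time along such a path is always at least $t$.

Let $\tau$ be a type of time $n\ge t$. Let $q_1<\dots<q_N$ be its marks $\ge t$, with lifetimes $\ell_1,\dots,\ell_N$. Put $\ell_0=q_1-t$, or $\ell_0=n-t$ if $N=0$, so that
$$s:=n-t=\ell_0+\ell_1+\dots+\ell_N.$$
Let $t-a$ be the last mark below $t$, and set
$$E=m(a+\ell_0)-m(a),\qquad G=\max\big(\{0\}\cup\{m(\ell_i)-(q_i-t):1\le i\le N\}\big).$$
By definition
\begin{equation}\label{eq-psi2}
\Psi_t(\tau)=\kappa(a+\ell_0)-\kappa(a)+\sum_{i=1}^N\kappa(\ell_i).
\end{equation}
If there is no mark below $t$, we put $a=\infty$ and read differences such as $m(a+\ell_0)-m(a)$ as $0$.

\begin{lem}\label{count}
There is an absolute constant $C_0$, independent of $L$, such that the following holds for the paths from $x$ with exactly $k$ exceptional steps.
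\begin{enumerate}
\item If $\tau$ denotes the final type, then $\tau|t$ takes at most $b^{C_0(k+1)}$ values.
\item Given $\tau$, the final tape takes at most $b^{Ls+2E+2G+C_0(k+1)}$ values.
\item The length of the path is at least $Ls+(L-8)k+\Psi_t(\tau)$.
\end{enumerate}
\end{lem}
\begin{proof}
Vertical steps do not change the truncation of the type at $t$. For each horizontal step in turn, record the new truncation, the name of the basic move, and the active mark if it is less than $t$. Call this list the {\em history} of the path. It does not record how the horizontal steps are placed among the vertical ones. By Lemma \ref{moves}, each entry has an absolutely bounded number of possibilities given the previous truncation. This proves (1).

By (S1), the history determines the final $u_i$ for all $i\le t$. The other symbols of $u$ take at most $b^{(L-2)s}$ values.

We turn to $v$. Call a mark $q$ of a node on the path {\em high} if its lifetime $\ell$ satisfies $q+\ell\ge t$. The floor of any other mark can be read off from the truncation at $t$. We claim that the floors of all high marks lie in three intervals which depend only on $\tau$ and $k$. The first is $[t-G-12k,\infty)$, and the other two have lengths at most $E+6k$ and $6k$.

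If $\ell\le6k$, the floor is at least $t-2\ell\ge t-12k$. Suppose that $\ell>6k$. By Lemma \ref{marks}, $\tau$ has a mark within $k$ of $q$ and no mark in $(q+k,q+\ell-2k)$. Also $n\ge q+\ell-k$. So the last mark $q'\le q+k$ of $\tau$ and its lifetime $\ell'$ satisfy
$$|q'-q|\le k,\qquad q'+\ell'\ge t-2k,\qquad\ell'\ge\ell-3k>3k.$$
In particular $q-m(\ell)\ge q'-m(\ell')-4k$. If $q'\ge t$, this is at least $t-G-4k$. If $q'<t$, we also use $\ell\ge t-q'-k$ and get
$$q'-m(\ell')-4k\le q-m(\ell)\le q'-m(t-q')+2k.$$
For $q'=t-a$ this is an interval of length $E+6k$. For any other $q'<t$ it has length at most $6k$, and $q'+\ell'\in[t-2k,t)$. Since $\ell'>3k$, there is at most one such $q'$. The claim follows.

Let $F$ be the union of the three intervals, each extended by one position upwards. It contains at most $s+E+G+24k+5$ positions $\le n$, and we let the final symbols of $v$ be arbitrary there. The complement of $F$ consists of at most three intervals $I$, on which vertical steps change nothing. Consider the effect of a horizontal step on such an $I$.
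\begin{itemize}
\item If it stirs above a floor in $I$, or resets a position in $I$, the active mark is not high. The effect is then determined by the history and, for a reset, by one of $b^2$ symbols.
\item If it stirs above a floor outside $I$, then either it does nothing on $I$, or by (S2) its effect is determined by the history and a carry.
\end{itemize}
Given the history, the final symbols of $v$ outside $F$ thus take at most $(6^3b^2)^k$ values. Multiplying the estimates gives (2).

Without the terms $\kappa_e$, the length of the path is $L(n-n_0)+2Lk=Ls+Lk$. At $x$ we have $\Psi_t\le2k$, since the numbers $q+2^e$ in its definition are distinct and lie in $(t,n_0]$. A vertical step increases $\Psi_t$ by at most the term $\kappa_e$ in its length, and a horizontal step by at most $6$. So these terms add up to at least $\Psi_t(\tau)-8k$, which proves (3).
\end{proof}

We now fix an even $L\ge2C_0+10$.

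\begin{lem}\label{sum}
The number of nodes within distance $r$ of $x$ is $\precapprox b^{r+g(r)}$. For every $\epsilon>0$ there is $T$ such that, for $r\ge T$, at most $\epsilon b^{r+g(r)}$ nodes are endpoints of paths from $x$ which have length at most $r$ and are not $4T$-tame.
\end{lem}
\begin{proof}
Consider a path of length at most $r$ with $k$ exceptional steps and final type $\tau$. By Lemma \ref{count} (3), the integer
$$\delta=r-Ls-(L-8)k-\Psi_t(\tau)$$
is non-negative. In particular $s\le r$. By Lemma \ref{count} (2) and \eqref{eq-psi2}, the number of endpoints with given $k$ and $\tau$ is at most
$$b^{\,r-\delta-(L-8)k+C_0(k+1)}\,W,\qquad W=b^{\,2G+g(a+\ell_0)-g(a)}\prod_{i=1}^Nb^{-\kappa(\ell_i)}.$$
We single out an index $j$ and estimate $W$, using $\kappa\ge m$.

If $G=0$, let $j=0$. From $g(a+r)\le\max\{g(a),g(r)\}+1$ we get
\begin{equation}\label{eq-w0}
W\le b^{\,g(r)+1-g(\min\{a,r\})}\prod_{i\ne0}b^{-m(\ell_i)}.
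\end{equation}
If $G>0$, choose $j\ge1$ with $G=m(\ell_j)-(q_j-t)$. Then $2G-\kappa(\ell_j)\le g(r)-2\ell_0$, while $g(a+\ell_0)-g(a)\le\ell_0$. Hence
\begin{equation}\label{eq-w1}
W\le b^{\,g(r)-\ell_0}\prod_{i\ne0,j}b^{-m(\ell_i)}.
\end{equation}

With the other data fixed, $\delta$ is strictly decreasing in $\ell_j$. Given $k$, the type $\tau$ is therefore determined by $\tau|t$, by $\delta$ and $j$, by the $\ell_i$ with $i\ne j$, and by the $N$ labels. We sum over $\tau|t$ by Lemma \ref{count} (1), and over the labels. By the choice of $L$, the total number of endpoints is
\begin{equation}\label{eq-series}
\precapprox b^{r+g(r)}\sum b^{-k-\delta-\ell_0'}\prod_{i\ne0,j}23\,b^{-m(\ell_i)},
\end{equation}
where $\ell_0'=\ell_0$ if $j\ge1$ and $\ell_0'=0$ if $j=0$. We extend this sum over all $k,\delta\ge0$, all $0\le j\le N$ and all values of the $\ell_i$ with $i\neq j$, so that it depends on neither $x$ nor $r$. It converges, because
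$$\sum_{\ell\ge1}23\,b^{-m(\ell)}=23\sum_{m\ge1}2^{m-1}b^{-m}=\frac{23}{b-2}=\frac12.$$
This proves the first assertion.

The terms with $k>T$ or $\sum_{i\ne j}\ell_i>T$ form a tail of the series in \eqref{eq-series}. For $r\ge T$, the types with $j=0$ and $a>T$ carry an additional factor $b^{-g(T)}$, by \eqref{eq-w0}. If $T$ is large, all of these together account for at most $\epsilon b^{r+g(r)}$ endpoints.

In the remaining cases $k\le T$, and $\tau$ has a mark $q$ with $|q-n_0|\le2T$ and no mark in $(q,n-T)$. Namely, $q=t-a$ if $j=0$, and $q=q_j$ otherwise. Consider a node of time $n'>n_0+4T$ on such a path, and note that $n\ge n'-T$. By Lemma \ref{marks} it has a mark within $T$ of $q$, and no mark in $(n_0+3T,n'-3T)$. So the path is $4T$-tame.
\end{proof}

\subsection{}
We can now put the pieces together.

\begin{proof}[Proof of Proposition \ref{main}]
Let $B=B(o,r)$; we may assume that $r$ is large. The center $o$ lies on a subdivided edge, of length at most $2L$, between two nodes $x$ and $x'$. Let $\ell^*$ be maximal with $L\ell^*+\kappa(\ell^*)\le r-4L$, and put $K=K(x,\ell^*)$. By \eqref{eq-core}, the ball $B$ contains $K$ together with the subdivided edges that make $K$ a product of two Margulis graphs. Since $\ell^*\approx r$, the difference $g(r)-g(\ell^*)$ is bounded, and so
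$$\vol B\ge|K|=b^{L\ell^*+\kappa(\ell^*)+g(\ell^*)}\succapprox b^{r+g(r)}.$$
Up to initial and final pieces of length at most $2L$, a geodesic from $o$ to a vertex of $B$ is a path of length at most $r$ from $x$ or $x'$. The first assertion of Lemma \ref{sum} thus gives the matching upper bound, and (1) is proved.

Fix $\epsilon>0$. By Lemmas \ref{sum}, \ref{tame} and \ref{fellow}, there is $D_0$ such that, for large $r$, all but at most $\frac\epsilon2\vol B$ vertices $z\in B$ are joined to $o$ by a geodesic which stays within $D_0$ of $\CK(x)$. By (1), there is $R\ge D_0+6L$, independent of $o$ and $r$, such that $\vol B(o,r-R)\le\frac\epsilon2\vol B$. It suffices to show that each such $z$ outside $B(o,r-R)$ is joined to $K$ inside $B$ by a path of length bounded in terms of $\epsilon$.

Follow the geodesic from $z$ back to the vertex at distance $r-R$ from $o$. From there a path of length at most $D_0$ leads to a vertex $z'\in\CK(x)$, and it stays in $B$ because $D_0\le R$. For large $r$ we have $z'\ne x$, so $z'\in K(x,\ell)$ for some $\ell$. By \eqref{eq-core},
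$$r-2R\le\dist(x,z')=L\ell+\kappa(\ell)\le r-4L.$$
Hence $\ell\le\ell^*\le\ell+R$. Finally, $\ell^*-\ell$ moves $\mv{wait}$ lead from $z'$ to $K$ without leaving $B$. This proves (2).
\end{proof}

\end{document}
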